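\documentclass[english,12pt,leqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\T}{\mathbf T}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Alt}{\operatorname{Alt}}

\title[Irreducibly represented locally compact groups]
{Locally compact groups with faithful irreducible unitary representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We determine which $\sigma$-compact locally compact groups have a faithful
irreducible unitary representation. By Theorem \ref{main}, they are the groups
without small normal subgroups in which one character of one closed subgroup
detects every non-trivial closed normal subgroup that is abelian or a union of
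open pro-$p$ subgroups. A criterion for projective representations with a given
multiplier follows. Theorem \ref{counter} shows that the second kind of subgroup
is a true obstruction, invisible in countable groups: there is a second countable
group with no non-trivial compact or abelian normal subgroup, all of whose
irreducible representations are unfaithful.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}
\label{intro}

Let $G$ be a locally compact group. By a \emph{representation} of $G$ we mean a
strongly continuous unitary representation, and by a \emph{character} a continuous
homomorphism to the circle group $\T$. The group $G$ is \emph{irreducibly
represented} if one of its irreducible representations is injective. A
representation of a closed normal subgroup of $G$ is \emph{$G$-faithful} if its
kernel contains no non-trivial normal subgroup of $G$.

The problem of recognising irreducibly represented groups from their structure
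goes back to Burnside (Note F in \cite{Burn--11}). For finite groups, the best known
answer is that of Gasch\"utz \cite{Gasc--54}. Bekka and de la Harpe extended it to
countable groups \cite{BeHa--08}: a countable group $\Gamma$ is irreducibly
represented exactly when the subgroup $MA(\Gamma)$ generated by its finite abelian
minimal normal subgroups has a $\Gamma$-faithful character. They studied projective
representations in \cite{BeHa--10}, and further refinements appear in
\cite{CaHa--20} and \cite{CaJT--26}. The problem for locally compact groups is
stated in Semal's thesis \cite{Sema--23}, and solved there for connected nilpotent
Lie groups and for identity components of real linear algebraic groups, by methods
which rely on these groups being of type~I. We solve it here for all
$\sigma$-compact groups.

We say that $G$ has \emph{no small normal subgroups} if some neighbourhood of $e$
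contains no non-trivial normal subgroup. For a prime $p$, a $\sigma$-compact locally
compact group is \emph{locally $p$-elliptic} \cite{BCGM--19} if it is the union of an
increasing sequence of compact open pro-$p$ subgroups.

\medskip

\noindent\textbf{Definitions.}
\emph{A} test subgroup \emph{of $G$ is a closed normal subgroup $N\ne\{e\}$ which is
abelian, or locally $p$-elliptic for some prime $p$.}

\emph{A character $\chi$ of a closed subgroup $H$ of $G$} detects \emph{a subgroup
$N$ of $G$ if $\chi(H\cap N)\ne\{1\}$.}

\begin{Thm}
\label{main}
Let $G$ be a $\sigma$-compact locally compact group. The following are equivalent:
\begin{itemize}
\item[(i)] $G$ is irreducibly represented;
\item[(ii)] $G$ has a faithful irreducible representation which is weakly contained
in the regular representation $\lambda_G$;
\item[(iii)] $G$ has no small normal subgroups, and some character of some closed
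subgroup of $G$ detects all test subgroups of $G$.
\end{itemize}
\end{Thm}

Applied to the quotients of $G$, this describes the kernels of all irreducible
representations of $G$. For the algebraic groups mentioned above, the equivalence
of (i) and (ii) is in \cite{Sema--23}.

In many cases the closed subgroup in (iii) can be chosen in advance. The hypothesis
of the next corollary holds for instance if the amenable radical of $G$ is soluble,
or if $G$ is connected.

\begin{Cor}
\label{corab}
Let $G$ be a $\sigma$-compact locally compact group and $A$ a maximal abelian normal
subgroup. Assume that each test subgroup contains a non-trivial abelian normal
subgroup of $G$. Then $G$ is irreducibly represented if and only if it has no small
normal subgroups and $A$ has a $G$-faithful character.
\end{Cor}

In \cite{Gasc--54}, \cite{BeHa--08} and \cite{Sema--23}, every obstruction lies in an
abelian normal subgroup. One could therefore expect the conclusion of Corollary
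\ref{corab} to hold for all second countable groups. Our second theorem shows that it
does not.

\begin{Thm}
\label{counter}
For every odd prime $p$, there exists a second countable locally $p$-elliptic group
$G\ne\{e\}$ such that:
\begin{itemize}
\item[(i)] $G$ has no non-trivial compact normal subgroup;
\item[(ii)] each non-trivial normal subgroup of $G$ has trivial centraliser, and in
particular is not abelian;
\item[(iii)] no finite direct sum of irreducible representations of $G$ is faithful.
\end{itemize}
\end{Thm}

By (i), no conjugacy class of this group other than $\{e\}$ is relatively compact.
In contrast, a countable group whose non-trivial conjugacy classes are infinite is
always irreducibly represented.

A finite $p$-group is irreducibly represented if and only if its centre is cyclic.
For locally $p$-elliptic groups, the correct statement is as follows.

\begin{Cor}
\label{corp}
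A second countable locally $p$-elliptic group $G\neq\{e\}$ is irreducibly represented
if and only if there are an open subgroup $U$ and an element $g\notin U$ such that
$gU$ meets every non-trivial closed normal subgroup of $G$.
\end{Cor}

Let now $G$ be second countable, and let $\zeta:G\times G\to\T$ be a Borel
multiplier. As in \cite{BeHa--10}, call $G$ \emph{irreducibly $\zeta$-represented} if
it has an irreducible $\zeta$-representation in which only $e$ acts as a scalar. Let
$G(\zeta)$ be the locally compact central extension of $G$ by $\T$ attached to
$\zeta$ by Mackey \cite{Mack--58}.

\begin{Cor}
\label{corproj}
The group $G$ is irreducibly $\zeta$-represented if and only if $G(\zeta)$ satisfies
Condition (iii) of Theorem \ref{main}.

In particular, if $G$ has no small normal subgroups and no test subgroups, it is
irreducibly $\zeta$-represented for every $\zeta$.
\end{Cor}

For countable groups, Theorem 4 of \cite{BeHa--10} gives a criterion under a
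finiteness hypothesis called (Fab). No such hypothesis is needed here.

\medskip

Section \ref{examples} gives examples. Section \ref{kernels} collects lemmas on
kernels of representations, and Section \ref{radicals} introduces the normal
subgroups on which the argument rests. Theorem \ref{main} and its corollaries are
proved in Sections \ref{necessity} and \ref{sufficiency}. Theorem \ref{counter} is
proved in Section \ref{construction}, from a construction of finite $p$-groups; that
section uses nothing before it except Lemma~\ref{chain}.

\section{\textbf{Examples}}
\label{examples}

\noindent\textbf{Example I.}
In a finite group $G$, each test subgroup contains an abelian minimal normal
subgroup. Since characters of subgroups of $MA(G)$ extend to $MA(G)$, Condition (iii)
of Theorem \ref{main} says that $MA(G)$ has a $G$-faithful character. This is one
form of Gasch\"utz' criterion.

\medskip

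\noindent\textbf{Example II.}
The compact group $\prod_{n\ge5}\Alt(n)$ has no test subgroups, but it has small
normal subgroups. It is not irreducibly represented.

Let $G$ be instead the restricted product of the groups $\Alt(n)$, $n\ge 5$, with
respect to their subgroups $\Alt(n-1)$. Every non-trivial normal subgroup contains
one of the factors. Hence $G$ has neither test subgroups nor small normal subgroups,
and it is irreducibly $\zeta$-represented for all~$\zeta$.

Yet almost every irreducible component of $\lambda_G$ is unfaithful. Indeed, let
$z_n$ be the central projection on the $\Alt(n)$-fixed vectors of $L^2(G)$, and let
$\xi_m$ be the normalised indicator function of $\prod_{n\ge m}\Alt(n-1)$. Then
$\Vert\prod_{n\ge m}(1-z_n)\xi_m\Vert^2=\prod_{n\ge m}(1-1/n)=0$, and the translates
of the $\xi_m$ span a dense subspace.

\medskip

\noindent\textbf{Example III.}
Let $G=\mathbf Q_p^d\rtimes\mathbf Z$, where $d\ge1$ and the generator of
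$\mathbf Z$ acts by multiplication by $p$. This group has no non-trivial compact
normal subgroup. Its closed normal subgroups inside $\mathbf Q_p^d$ are the linear
subspaces, and each character of $\mathbf Q_p^d$ is trivial on a hyperplane. By
Corollary \ref{corab}, the group $G$ is irreducibly represented exactly when $d=1$.
Thus compact test subgroups, which suffice for countable groups, do not suffice in
general.

\medskip

\noindent\textbf{Example IV.}
Let $\Gamma$ be the group of finitary automorphisms of the rooted $p$-ary tree whose
local permutations are powers of a fixed $p$-cycle. It is a countable locally finite
$p$-group. By the usual commutator argument, each non-trivial normal subgroup
contains a copy of $[\Gamma,\Gamma]$, so is infinite and non-abelian. Hence $\Gamma$
is irreducibly represented \cite{BeHa--08}. But a character of a normal subgroup
$H\ne\{e\}$ never detects the test subgroup $[H,H]$. One cannot, therefore, require
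the closed subgroup in Theorem \ref{main} to be normal.

\section{\textbf{Kernels of irreducible representations}}
\label{kernels}

We start with a classical observation.

\begin{Lemma}
\label{small}
Let $\pi$ be a non-zero representation of a locally compact group $G$. There is a
neighbourhood $W$ of $e$ such that every subgroup contained in $W$ has a non-zero
fixed vector. In particular, an irreducibly represented group has no small normal
subgroups.
\end{Lemma}

\emph{Proof.}
Fix a unit vector $\xi$ and set $W=\{g\mid \Vert\pi(g)\xi-\xi\Vert<1/2\}$. A subgroup
$S\subset W$ fixes the vector of least norm in the closed convex hull of
$\pi(S)\xi$, and this vector is not zero. If $S$ is normal, its fixed vectors form a
$G$-invariant subspace.
\hfill$\square$

\medskip

In a $\sigma$-compact locally compact group, each neighbourhood of $e$ contains a
compact normal subgroup with second countable quotient (Kakutani--Kodaira, Theorem
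8.7 in \cite{HeRo--63}). So each of the three conditions of Theorem \ref{main} forces
$G$ to be second countable.

\medskip

\noindent\textbf{Standing assumption.}
\emph{From here on, locally compact groups are second countable.}

\medskip

A representation $\rho$ on a separable Hilbert space is then a direct integral
$\int_\Omega^\oplus\pi_\omega\,d\mu(\omega)$ of irreducible representations, with
$\mu$ a probability measure, and almost every $\pi_\omega$ is weakly contained in
$\rho$ \cite{Dixm--69}. For a subgroup $S$, the space of $S$-fixed vectors of $\rho$
is the direct integral of those of the $\pi_\omega$.

The next lemma is in the spirit of Penney's Frobenius reciprocity theorem for Lie
groups \cite{Penn--75}. The point is that one null set serves for all elements
of~$H$.

\begin{Lemma}
\label{induced}
Let $\chi$ be a character of a closed subgroup $H$ of $G$, and let
$\rho=\Ind_H^G\chi=\int_\Omega^\oplus\pi_\omega\,d\mu(\omega)$ be a decomposition
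into irreducible representations. Then $H\cap\ker\pi_\omega\subset\ker\chi$ for
almost every $\omega$.
\end{Lemma}

\emph{Proof.}
Set $\alpha=\chi\cdot(\Delta_G/\Delta_H)^{1/2}$ on $H$, where $\Delta$ denotes
modular functions. Realise $\rho$ by left translations on the usual Hilbert space
$\mathcal H$ of functions $f$ on $G$ with $f(gh)=\alpha(h)^{-1}f(g)$; see \S 6.1 of
\cite{Foll--95}. For $u\in C_c(G)$, set
$$
\Phi(u)(g)=\int_H\alpha(t)\,u(gt)\,dt .
$$
The map $\Phi:C_c(G)\to\mathcal H$ has dense image and satisfies
$\rho(u)\Phi(w)=\Phi(u*w)$. It is continuous for uniform convergence with supports in
a fixed compact set. For $h\in H$, put $u_h(g)=\Delta_G(h)^{-1}u(gh^{-1})$. Changes
of variables give
$$
\rho(u_h)=\rho(u)\rho(h)\qquad\text{and}\qquad \Phi(u_h)=c(h)\Phi(u),
$$
where $c=\chi\cdot(\Delta_H/\Delta_G)^{1/2}$. Let $(w_k)$ be an approximate identity
in $C_c(G)$ with supports shrinking to $e$. For fixed $u$ and every $h\in H$,
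$$
\rho(u)\rho(h)\Phi(w_k)=\Phi(u_h*w_k)\longrightarrow c(h)\Phi(u).
$$
Equip $H$ with a probability measure equivalent to Haar measure. The functions
$$
(h,\omega)\longmapsto
\Vert\pi_\omega(u)\pi_\omega(h)\Phi(w_k)_\omega-c(h)\Phi(u)_\omega\Vert
$$
are continuous in $h$ and measurable in $\omega$, and they tend to $0$ in measure on
$H\times\Omega$. Passing to a subsequence, we obtain for almost every $\omega$
\begin{equation}
\label{limit}
\pi_\omega(u)\pi_\omega(h)\Phi(w_k)_\omega\longrightarrow c(h)\Phi(u)_\omega
\qquad\text{for almost every }h\in H.
\end{equation}
Take such an $\omega$, and any $y\in H\cap\ker\pi_\omega$. There is an $h$ such that
(\ref{limit}) holds at both $h$ and $hy$, and the left-hand sides agree. If
$\Phi(u)_\omega\ne0$, it follows that $c(y)=1$, so that $\chi(y)=1$.

Finally, let $u$ run over a countable set whose image under $\Phi$ is dense. For
almost every $\omega$, one of the vectors $\Phi(u)_\omega$ is non-zero.
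\hfill$\square$

\medskip

For restrictions we use a standard Baire category argument; compare Lemma 9 of
\cite{BeHa--08}.

\begin{Lemma}
\label{restricted}
If $G$ is irreducibly represented, every closed normal subgroup $R$ of $G$ has a
$G$-faithful irreducible representation.
\end{Lemma}

\emph{Proof.}
Let $\pi$ be a faithful irreducible representation of $G$ on $\mathcal H$. The image
$\mathcal A$ of $C^*(R)$ under $\pi\vert_R$ is a separable C$^*$-algebra normalised
by $\pi(G)$. If $\mathcal I$ is a non-zero $G$-invariant closed ideal of
$\mathcal A$, then $\mathcal I\mathcal H$ spans a dense subspace by irreducibility,
so that $\mathcal I$ is essential. Thus every non-empty $G$-invariant open subset of
the spectrum of $\mathcal A$ is dense. This spectrum is a second countable Baire
space (3.3.4 and 3.4.13 in \cite{Dixm--69}), so it has a point $\sigma$ with dense
orbit.

View $\sigma$ as a representation of $R$. Its $G$-conjugates together weakly contain
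$\pi\vert_R$. A normal subgroup of $G$ inside $\ker\sigma$ is killed by all these
conjugates, hence by $\pi$, and is trivial.
\hfill$\square$

\medskip

The following lemma is modelled on Bratteli's description of the primitive ideals of
an AF-algebra \cite{Brat--72}.

\begin{Lemma}
\label{chain}
Let a locally compact group $R$ be the union of open subgroups
$R_0\subset R_1\subset\cdots$. Let $A\subset R_0$ be a closed central subgroup of $R$
such that each $R_n/A$ is compact, and let $\sigma$ be an irreducible representation
of $R$.

There are finite-dimensional irreducible representations $\tau_n$ of $R_n$ such that
$\tau_{n+1}\vert_{R_n}$ contains $\tau_n$ for all $n$, and
$$
\ker\sigma=\{g\in R\mid \tau_n(g)=\id\text{ for all large }n\}.
$$
\end{Lemma}

\emph{Proof.}
As $A$ acts by scalars, $R_n/A$ acts by conjugation on the compact operators.
Averaging rank one projections over this compact group shows that $\sigma\vert_{R_n}$
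is a direct sum of finite-dimensional irreducible representations. Call these the
constituents of level $n$. Up to equivalence, there are countably many constituents.

Let $\tau,\tau'$ be constituents of levels $n,n'$, acting on subspaces
$\mathcal K,\mathcal K'$. By irreducibility, $\sigma(g)\mathcal K$ is not orthogonal
to $\mathcal K'$ for some $g\in R$. Take any $m>n,n'$ with $g\in R_m$. In a
decomposition of $\sigma\vert_{R_m}$, the projection on some irreducible summand is
non-zero on both $\mathcal K$ and $\mathcal K'$. The restrictions of this summand
contain $\tau$ and $\tau'$.

Enumerating the constituents, we obtain a sequence of them, of increasing levels,
each contained in the next, such that every constituent is contained in one of its
terms. Insert suitable subrepresentations at the missing levels. An element of $R_m$
lies in $\ker\sigma$ if and only if all constituents of level $m$ kill it, whence
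the formula.
\hfill$\square$

\medskip

By a \emph{pronilpotent} group we mean an inverse limit of finite nilpotent groups.

\begin{Lemma}
\label{line}
In the situation of Lemma \ref{chain}, assume that each $R_n/A$ is pronilpotent.
Then there are an open subgroup $H$ of $R$ containing $A$ and a character $\chi$ of
$H$ which detects every normal subgroup of $R$ not contained in $\ker\sigma$.
\end{Lemma}

\emph{Proof.}
The image of $R_n/A$ in the projective unitary group of $\tau_n$ is a profinite Lie
group, hence a finite nilpotent group. So $\tau_n(R_n)$ is nilpotent.

Identify the space of each $\tau_n$ with an $R_n$-invariant subspace of that of
$\tau_{n+1}$, so that $R$ acts on the union. Fix a vector $\xi\ne0$ in the space of
$\tau_0$. Let $H$ be the stabiliser of the line $\mathbf C\xi$, and define $\chi$ by
$h\xi=\chi(h)\xi$. The subgroup of $R_0$ on which $\tau_0$ is scalar is open,
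contains $A$ and lies in $H$. Hence $H$ is open and $\chi$ is continuous.

Let $N$ be normal in $R$ and not inside $\ker\sigma$. For some $n$, the normal
subgroup $\tau_n(N\cap R_n)$ of $\tau_n(R_n)$ is non-trivial, so it meets the centre
non-trivially. By Schur's lemma, $\tau_n(x)$ is a scalar different from $1$ for some
$x\in N\cap R_n$. Then $x\in H$ and $\chi(x)\ne1$.
\hfill$\square$

\section{\textbf{A chain of normal subgroups}}
\label{radicals}

We write $D^\circ$ for the identity component of a locally compact group $D$. A
subgroup of $D$ is \emph{locally elliptic} if each of its finite subsets lies in a
compact subgroup of $D$. We use three classical results.

\begin{itemize}
\item[(GY)] (Gleason--Yamabe, see \cite{MoZi--55}.) The group $D$ has an open
subgroup in which every neighbourhood of $e$ contains a compact normal subgroup $Q$
with Lie quotient; then $QD^\circ$ is open in $D$. If $D$ is connected, it has a
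largest compact normal subgroup, and the quotient is a Lie group.

\item[(P)] (Platonov \cite{Plat--66}, see also \S 6 of \cite{CCMT--15}.) The closure
of a locally elliptic subgroup is locally elliptic. The group $D$ has a largest
locally elliptic normal subgroup, its \emph{locally elliptic radical}, and the
quotient has trivial locally elliptic radical. If $D$ is locally elliptic, it is the
union of an increasing sequence of compact open subgroups.

\item[(GM)] (Grosser--Moskowitz \cite{GrMo--67}.) If $D$ is compact modulo its
centre, then $\overline{[D,D]}$ is compact.
\end{itemize}

Call a totally disconnected locally compact group \emph{ind-pronilpotent} if it is
locally elliptic and all its compact subgroups are pronilpotent. Radicals like the
one below also go back to \cite{Plat--66}; we include the short proof.

\begin{Lemma}
\label{HP}
Let $D$ be a totally disconnected locally compact group.

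(i) If each finite subset of a subgroup $\Lambda$ lies in a compact pronilpotent
subgroup of $D$, then $\overline\Lambda$ is ind-pronilpotent.

(ii) The group $D$ has a largest ind-pronilpotent closed normal subgroup.
\end{Lemma}

\emph{Proof.}
(i) The group $\overline\Lambda$ is locally elliptic by (P). Let $U$ be a compact
open subgroup of $\overline\Lambda$ and $V$ an open normal subgroup of $U$. The
cosets of $V$ in $U$ have representatives in $\Lambda$, and these lie in a compact
pronilpotent group $P$. So $U/V$ is a quotient of $P\cap U$, and is nilpotent.

(ii) Let $N_1,\dots,N_r$ be ind-pronilpotent closed normal subgroups. A finite subset
of $N_1\cdots N_r$ lies in $(N_1\cap U)\cdots(N_r\cap U)$ for some compact open
subgroup $U$ of the locally elliptic radical. This product is pronilpotent by
Fitting's theorem. Now apply (i) to the subgroup generated by all ind-pronilpotent
closed normal subgroups.
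\hfill$\square$

\medskip

\noindent\textbf{Notation} (kept until the end of Section \ref{sufficiency}).
Fix a maximal abelian normal subgroup $A$ of $G$; it exists by Zorn's lemma, and it
is closed. Normal subgroups with trivial intersection commute. Hence, by maximality,
\emph{every non-trivial abelian normal subgroup of $G$ meets $A$ non-trivially.}

Let $G_A$ be the centraliser of $A$ in $G$, and let $C$ be the centraliser of
$G_A^\circ$ in $G_A$. The centre of $C$ is an abelian normal subgroup of $G$
containing $A$, so it is equal to $A$. It contains $C^\circ$, because
$C^\circ\subset G_A^\circ$. Thus $C/A$ is totally disconnected. Define
$$
A\subset R\subset L\subset C
$$
by letting $L/A$ be the locally elliptic radical of $C/A$, and $R/A$ its largest
ind-pronilpotent closed normal subgroup. These four groups are closed and normal
in~$G$.

Write $L$ as an increasing union of open subgroups $L_n\supset A$ with $L_n/A$
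compact, and set $R_n=R\cap L_n$. Then Lemma \ref{line} applies to $R$. By (GY), we
can also fix compact subgroups $Q_k$ of $C$ such that $Q_kA$ is open in $C$, and
such that each neighbourhood of $e$ contains $Q_k$ for all large $k$.

\begin{Lemma}
\label{tests}
Let $N\ne\{e\}$ be a closed normal subgroup of $G$.

(i) If $N$ is totally disconnected and $N\cap A=\{e\}$, then $N\subset C$.

(ii) If $N$ is a test subgroup, then $N\cap R\ne\{e\}$.

(iii) If $N\subset R$, then $N$ contains a test subgroup.
\end{Lemma}

\emph{Proof.}
(i) The group $N$ commutes with $A$. Being totally disconnected and normal, it also
commutes with every connected subgroup of $G$.

Claims (ii) and (iii) are clear if $N\cap A\ne\{e\}$. So assume that
$N\cap A=\{e\}$; then $N$ is not abelian.

(ii) Here $N$ is locally $p$-elliptic, and lies in $C$ by (i). By Lemma \ref{HP}, the
closure of its image in $C/A$ is ind-pronilpotent. Hence $N\subset R$.

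(iii) The group $N$ injects continuously in $R/A$. So it is totally disconnected and
its compact subgroups are pronilpotent. By (GM), the commutator subgroup of each
$N\cap R_n$ is relatively compact. By Lemma \ref{HP}, the non-trivial group
$N'=\overline{[N,N]}$ is ind-pronilpotent. Write $N'$ as an increasing union of
compact open subgroups $U_n$. For a prime $p$, let $N'_p$ be the union of the
(unique) Sylow pro-$p$ subgroups of the $U_n$. It meets each $U_n$ in its Sylow
subgroup, so it is closed and locally $p$-elliptic. It is characteristic in $N'$, and
non-trivial for some $p$.
\hfill$\square$

\section{\textbf{Proof of $(i)\Longrightarrow(iii)$ in Theorem \ref{main}}}
\label{necessity}

\begin{Prop}
\label{three}
The following are equivalent:
\begin{itemize}
\item[($\alpha$)] some character of some closed subgroup of $G$ detects all test
subgroups;
\item[($\beta$)] $R$ has a $G$-faithful irreducible representation;
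\item[($\gamma$)] there are an open subgroup $H$ of $R$ containing $A$ and a
character $\chi$ of $H$ which detects every non-trivial closed normal subgroup of
$G$ contained in $R$.
\end{itemize}
\end{Prop}

\emph{Proof.}
Let $\chi:H\to\T$ be as in ($\alpha$). Lemma \ref{induced}, applied to the subgroup
$H\cap R$ of $R$, gives an irreducible representation $\sigma$ of $R$ such that
$\chi$ does not detect $\ker\sigma$. Then $\ker\sigma$ contains no test subgroup, and
$\sigma$ is $G$-faithful by Lemma \ref{tests}(iii). So ($\alpha$) implies ($\beta$).
Next, ($\beta$) implies ($\gamma$) by Lemma \ref{line}, and ($\gamma$) implies
($\alpha$) by Lemma \ref{tests}(ii).
\hfill$\square$

\medskip

If $G$ is irreducibly represented, it has no small normal subgroups by Lemma
\ref{small}, and ($\beta$) holds by Lemma \ref{restricted}. This proves
$(i)\Longrightarrow(iii)$.

\section{\textbf{End of proof of Theorem \ref{main}, and the corollaries}}
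\label{sufficiency}

As $(ii)\Longrightarrow(i)$ is trivial, it remains to prove
$(iii)\Longrightarrow(ii)$. Assume (iii). Fix an open neighbourhood $W$ of $e$
containing no non-trivial normal subgroup, and a pair $(H,\chi)$ as in Proposition
\ref{three}($\gamma$). We first extend $\chi$ so that it detects the compact normal
subgroups as well.

Let $\mathcal M$ be the set of minimal non-trivial closed normal subgroups of $G$
which are compact and non-abelian. Distinct members of $\mathcal M$ commute. By
minimality, each $M\in\mathcal M$ has trivial centre, is equal to
$\overline{[M,M]}$, and is connected or totally disconnected. We have
$M\cap A=\{e\}$. Also $M\cap R=\{e\}$, for otherwise $M$ would embed in $R/A$ and be
pronilpotent. So $M$ commutes with $R$.

A compact connected group with trivial centre is a product of simple Lie groups
(Theorem 9.24 in \cite{HoMo--13}), and a characteristically simple profinite group is
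a product of finite simple groups (Lemma 8.2.3 in \cite{RiZa--10}). Hence each
$M\in\mathcal M$ has elements of prime order. By minimality, they generate a dense
subgroup of $M$.

The set $\mathcal M$ is countable. Indeed, choose non-commuting $a_M,b_M\in M$. The
open set $\{g\mid[g,b_M]\ne e\}$ contains $a_M$ and no other $a_{M'}$, so the $a_M$
form a discrete subspace of $G$.

\begin{Lemma}
\label{enlarge}
One can choose elements $x_M\in M$ of prime order, for $M\in\mathcal M$, so that
$$
H^+=H\times\bigoplus_{M\in\mathcal M}\langle x_M\rangle
$$
is a closed subgroup of $G$ in which $H$ is open. Moreover:
\begin{itemize}
\item[(i)] $H^+$ has a closed subgroup $H_\infty$ of finite index, with
$A\subset H_\infty\subset L$ and $H_\infty/A$ ind-pronilpotent;
\item[(ii)] $\chi$ extends to a character $\chi^+$ of $H^+$ which detects every
non-trivial compact normal subgroup of $G$.
\end{itemize}
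\end{Lemma}

\emph{Proof.}
For any choice of the $x_M$ the product is direct, since each $M$ has trivial centre
and commutes with the other factors.

Only finitely many $M\in\mathcal M$ are connected. Indeed, take a compact normal
subgroup $Q\subset W$ of $G^\circ$ with Lie quotient. The connected members of
$\mathcal M$ are not contained in $Q$. Their images in $G^\circ/Q$ therefore have
non-zero, pairwise commuting, semisimple Lie algebras. For these $M$, choose $x_M$
arbitrarily.

List the other members as $M_1,M_2,\dots$. They lie in $C$ by Lemma \ref{tests}(i),
hence in $L$. Choose $k$ with $Q_k\subset W$, and set $O=Q_kA$. Since
$[O,O]\subset Q_k$, no $M_j$ is contained in $O$. We choose $x_j\in M_j$ inductively,
so that $H_j=H\times\langle x_1\rangle\times\cdots\times\langle x_j\rangle$ satisfies
\begin{equation}
\label{local}
H_j\cap O=H\cap O .
\end{equation}
Suppose that $H_{j-1}$ is constructed, where $H_0=H$. It is closed, and $H_{j-1}/A$
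is ind-pronilpotent. Let $Y'$ and $Y''$ be the projections of
$O\cap(H_{j-1}\times M_j)$ on the two factors. By Goursat's lemma,
$$
Y'/(O\cap H_{j-1})\;\approx\;Y''/(O\cap M_j).
$$
The right-hand group is finite, because $O\cap M_j$ is open in $M_j$. As $O/A$ is
compact, $Y'/A$ is then a compact subgroup of $H_{j-1}/A$. So both quotients are
nilpotent. But $M_j$ has no non-trivial nilpotent quotient by an open subgroup, and
$M_j\not\subset O$. Hence $Y''$ is a proper open subgroup of $M_j$. Choose
$x_j\in M_j\smallsetminus Y''$ of prime order. Then
$\langle x_j\rangle\cap Y''=\{e\}$, which gives (\ref{local}).

Set $H_\infty=\bigcup_jH_j$. By (\ref{local}), this subgroup of $C$ is locally
closed, hence closed, and $H$ is open in it. It has finite index in $H^+$. The first
assertion and (i) follow.

Extend $\chi$ to $H^+$ in such a way that $\chi^+(x_M)\ne1$ for all $M$. Let
$N\ne\{e\}$ be a compact normal subgroup. Each non-trivial closed normal subgroup of
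$G$ inside $N$ meets the compact set $N\smallsetminus W$. By Zorn's lemma, there is a
minimal one. Either it belongs to $\mathcal M$, or it is abelian and lies in $A$. In
both cases $\chi^+$ detects it.
\hfill$\square$

\medskip

The group $H^+$ is an increasing union of open subgroups which are compact modulo
$A$. It is therefore amenable, so that
$$
\rho=\Ind_{H^+}^G\chi^+
$$
is weakly contained in $\lambda_G$. The modular functions of $G$ and $H^+$ are
trivial on the abelian normal subgroup $A$, hence on $H^+$. Thus $G/H^+$ carries a
$G$-invariant Radon measure $\nu\neq 0$.

The next proposition completes the proof of Theorem \ref{main}. Its third step was
suggested by the theorem of Broline and Garrison that a minimal kernel of an
irreducible representation of a finite group is nilpotent (Chapter 12 of
\cite{Isaa--76}).

\begin{Prop}
\label{generic}
Let $\rho=\int_\Omega^\oplus\pi_\omega\,d\mu(\omega)$ be a decomposition into
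irreducible representations. Then almost every $\pi_\omega$ is faithful.
\end{Prop}

\emph{Proof.}
Let $\mathcal S$ be the family of the following subgroups of $G$.
\begin{itemize}
\item[$\circ$] The groups $[O,O]$, where $O$ is generated by some $Q_kA$ and finitely
many elements of $C$.
\item[$\circ$] The groups $N(n,V,B)$, where $V$ is an open normal subgroup of $L_n$
containing $A$, and $B$ is a subgroup of the finite group $L_n/V$. By definition,
$N(n,V,B)$ is the intersection of all closed normal subgroups $K'$ of $G$ such that
the image of $K'\cap L_n$ in $L_n/V$ contains $B$.
\end{itemize}
This family is countable, because $Q_kA$ has countable index in $C$ and $L_n/A$ has
countably many open subgroups. Hence, for almost every $\omega$, the kernel $K$ of
$\pi_\omega$ has the following three properties.
\begin{itemize}
\item[(a)] $K\cap R=\{e\}$, and $K$ contains no non-trivial compact or abelian normal
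subgroup of $G$.
\item[(b)] $K$ is amenable.
\item[(c)] Each member of $\mathcal S$ with a non-zero fixed vector in $\pi_\omega$
has one in~$\rho$.
\end{itemize}
Indeed, $\chi^+$ does not detect $K$ by Lemma \ref{induced}, and this gives (a).
Next, $\pi_\omega$ is weakly contained in $\lambda_G$, so the unit representation of
$K$ is weakly contained in $\lambda_K$, which gives (b). Property (c) holds because
spaces of fixed vectors disintegrate.

Fix such an $\omega$, and suppose that $K\ne\{e\}$.

\medskip

\emph{Step 1: $K\subset C$.}
By (a) and (GY), the group $K^\circ$ is a Lie group. By (a) again its soluble radical
is trivial. An amenable connected semisimple Lie group is compact, so
$K^\circ=\{e\}$. Now apply Lemma \ref{tests}(i).

\medskip

\emph{Step 2: $[K,K]\subset L$.}
By Lemma \ref{small}, some $Q_k$ fixes a non-zero vector of $\pi_\omega$. So does the
group $KQ_k$. Let $O$ be generated by $Q_kA$ and finitely many elements of $K$. As
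$A$ is central in $C$, we have $[O,O]\subset KQ_k$. By (c), the group $[O,O]$ fixes a
vector $f\ne0$ of $\rho$, and thus the finite measure $\vert f\vert^2\nu$ on $G/H^+$.

Choose a compact set $\Sigma\subset G$ whose image in $G/H^+$ carries more than half
of this measure. That image meets its translates by $[O,O]$, so
$[O,O]\subset\Sigma H^+\Sigma^{-1}$. By Lemma \ref{enlarge}(i), the image of $[O,O]$
in $C/L$ is relatively compact. Each finite subset of $[K,K]$ lies in such a group
$[O,O]$. The image of $[K,K]$ in $C/L$ is therefore a locally elliptic normal
subgroup, and it is trivial by (P).

\medskip

\emph{Step 3: $K\cap L$ contains a non-trivial group $N=N(n,V,B)$.}
Since $K$ is not abelian, $K\cap L\ne\{e\}$ by Step 2. Since $K\cap R=\{e\}$, the
closure of the image of $K\cap L$ in $L/A$ is not ind-pronilpotent. So there are $n$
and $V$ such that the image $B$ of $K\cap L_n$ in $L_n/V$ is not nilpotent. Set
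$N=N(n,V,B)$; then $N\subset K\cap L$.

Choose a coset $bV\ne V$ which lies in all terms of the lower central series of $B$.
Let $K_1,\dots,K_r$, with $r\ge2$, be among the normal subgroups whose intersection
defines $N$. The iterated commutator $[K_1\cap L_n,\dots,K_r\cap L_n]$ lies in each
$K_i$ and in $[L_n,L_n]$, and it meets $bV$. Thus the sets
$$
K'\cap\overline{[L_n,L_n]}\cap bV ,
$$
with $K'$ as in the definition of $N$, have the finite intersection property. They
are compact by (GM). Hence $N$ meets $bV$, and $N\ne\{e\}$.

\medskip

\emph{Step 4: $N\subset\Sigma'H_\infty$ for some compact set $\Sigma'\subset G$.}
By (c), the space of $N$-fixed vectors of $\rho$ is not zero. It is $G$-invariant, so
by convolution it contains a continuous function $f\ne0$ on $G$. As $N$ is normal,
$f$ is also invariant under right translations by $N$.

By (a), the group $N$ meets $R$ and each $M\in\mathcal M$ trivially. So it commutes
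with $H^+$, and it acts on $G/H^+$ on the right. This action commutes with that of
$G$, so each element of $N$ multiplies $\nu$ by a constant. The constant is $1$,
because the integrable function $\vert f\vert^2$ is preserved. Choose $\Sigma$ as in
Step 2. For $x\in N$, the sets $\Sigma xH^+$ and $\Sigma H^+$ meet, so that
$x\in\Sigma^{-1}\Sigma H^+$. The claim follows, as $H^+/H_\infty$ is finite.

\medskip

\emph{Step 5: the contradiction.}
Inside $L/A$, let $N_*$ be the closure of $NA/A$, let $H_*=H_\infty/A$, and let $E$
be the closure of $N_*H_*$. The closed subgroups $N_*$ and $H_*$ commute, so both are
normal in $E$. By Step 4, the group $NA/A$ lies in the product of a compact subset of
$E$ with $H_*$. As $E$ is locally elliptic, this compact set lies in a compact open
subgroup $U$ of $E$. The subgroup $UH_*$ is open and dense, so
$$
E=UH_* .
$$

For a profinite group $P$, let $\gamma_\infty(P)$ be the smallest closed normal
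subgroup with pronilpotent quotient. Set $J=\gamma_\infty(U)$. The image of $H_*$ in
$E/N_*$ is dense, so $E/N_*$ is ind-pronilpotent by Lemma \ref{HP}. Hence
$J\subset N_*$. It follows that $J$ commutes with $H_*$, so is normal in $E$. The
group $E/JH_*$ is a quotient of $U/J$, and is pronilpotent.

Let $P$ be any compact subgroup of $N_*$. As $P$ commutes with $H_*$, the group
$PJ/J$ is a central extension of a closed subgroup of $E/JH_*$. It is therefore
pronilpotent, and $\gamma_\infty(P)\subset J$.

Let $D/A$ be the closed subgroup generated by all these $\gamma_\infty(P)$. It is
compact, since it lies in $J$, and by its definition $D$ is normal in $G$. By (GM),
the group $\overline{[D,D]}$ is a compact normal subgroup of $G$. It lies in $N$,
because $D\subset\overline{NA}$ and $A$ is central in $C$. By (a) it is trivial. So
$D$ is abelian, and $D=A$ by maximality of $A$.

Thus all compact subgroups of the locally elliptic group $N_*$ are pronilpotent.
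This means that $N\subset R$, which contradicts (a).
\hfill$\square$

\medskip

\noindent\textbf{Proof of Corollary \ref{corab}.}
Under the hypothesis, each test subgroup meets $A$ non-trivially, so a $G$-faithful
character of $A$ detects them all. Conversely, if $\chi:H\to\T$ detects all test
subgroups, any character of $A$ extending $\chi\vert_{H\cap A}$ is $G$-faithful.
\hfill$\square$

\medskip

\noindent\textbf{Proof of Corollary \ref{corp}.}
Suppose that $G$ is irreducibly represented. Lemma \ref{line}, applied to $G$ with the
trivial central subgroup, gives a character $\chi$ of an open subgroup $H$ which
detects every non-trivial normal subgroup $N$. The kernel $U$ of $\chi$ is open, and
the values of $\chi$ are roots of unity of $p$-power order. So each $\chi(H\cap N)$
contains $\exp(2\pi i/p)$. Any $g\in H$ at which $\chi$ takes this value will do.

Conversely, let $U$ and $g$ be given. The representation $\ell^2(G/U)$ has a vector
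fixed by $U$ and not by $g$. Some irreducible component of a direct integral
decomposition has such a vector too. Its kernel does not meet $gU$, so it is trivial.
\hfill$\square$

\medskip

\noindent\textbf{Proof of Corollary \ref{corproj}.}
The $\zeta$-representations of $G$ correspond to the representations of $G(\zeta)$ in
which each $z\in\T$ acts as $z\id$ (Theorem 2.1 in \cite{Mack--58}). This
correspondence preserves irreducibility, and projectively faithful representations
correspond to faithful ones. In any faithful irreducible representation of
$G(\zeta)$, the central circle acts by $z\mapsto z^{\pm1}$, and complex conjugation
exchanges the two cases. The first claim follows from Theorem \ref{main}.

Under the hypotheses of the second claim, all test subgroups and all sufficiently
small normal subgroups of $G(\zeta)$ have trivial image in $G$, so they lie in $\T$.
The circle has no small subgroups, and its identity character detects each of its
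non-trivial subgroups.
\hfill$\square$

\section{\textbf{A tower of finite $p$-groups\\ Proof of Theorem \ref{counter}}}
\label{construction}

The main ingredient is a faithful module all of whose cyclic submodules are very far
from faithful.

\begin{Prop}
\label{module}
Let $F\ne\{e\}$ be a finite $p$-group. There exist a finite $p$-group $P$, a
surjective homomorphism $\phi:P\to F$, and a finite $\Fp[P]$-module $M$ on which $P$
acts faithfully, such that:
\begin{itemize}
\item[(i)] the annihilator of $M$ in $\Fp[P]$ is mapped to $0$ in $\Fp[F]$;
\item[(ii)] for each $m\in M$, the group $P(m)$ of elements which fix the orbit $Pm$
pointwise satisfies $\phi(P(m))=F$.
\end{itemize}
\end{Prop}

\emph{Proof.}
Set $c=\vert F\vert-1$. We define finite $\Fp$-vector spaces $M_c,M_{c-1},\dots,M_0$,
in this order, together with a notion of \emph{$k$-small} subspace in each of them,
for every integer $k\ge0$.

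Let $M_c$ have dimension $2^c$. A subspace of $M_c$ is $k$-small if its dimension is
at most $k$. Given $M_i$, with $i\ge1$, set
$$
M_{i-1}=\bigoplus_S M_i/S ,
$$
where $S$ runs over the finitely many $1$-small subspaces of $M_i$. Let
$x_S:M_i\to M_{i-1}$ be the quotient map onto the summand $M_i/S$, and let
$\operatorname{pr}_S$ be the projection of $M_{i-1}$ on that summand. A subspace $T$
of $M_{i-1}$ is $k$-small if
\begin{equation}
\label{smalldef}
T\subset T'+\sum_S x_S(T'')
\end{equation}
for some $T'\subset M_{i-1}$ of dimension at most $k$ and some $k$-small
$T''\subset M_i$.

In each $M_i$, subspaces of dimension at most $k$ are $k$-small, and so are subspaces
of $k$-small spaces. By induction, the sum of a $k$-small and an $l$-small subspace
is $(k+l)$-small. We also have:

\medskip

$(*)$ \emph{If $T\subset M_{i-1}$ is $k$-small, and a subspace $T_1\subset M_i$
satisfies $x_S(T_1)\subset\operatorname{pr}_S(T)$ for some $S$, then $T_1$ is
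$(2k+1)$-small.}

\medskip

\noindent
Indeed, with the notation of (\ref{smalldef}), choose $\widetilde T\subset M_i$ of
dimension at most $k$ with $x_S(\widetilde T)=\operatorname{pr}_S(T')$. Then
$T_1\subset\widetilde T+T''+S$.

We claim that, for $0\le i<j\le c$, the products
\begin{equation}
\label{paths}
x_{S_{i+1}}x_{S_{i+2}}\cdots x_{S_j}:M_j\longrightarrow M_i ,
\end{equation}
indexed by the sequences of $1$-small subspaces $S_l\subset M_l$, are linearly
independent. Suppose that a non-trivial formal combination $a$ of them acts as zero,
so that $a(M_j)$ is $0$-small. Write $a=\sum_S x_Sa_S$, and pick $S$ such that the
formal combination $a_S$ of shorter products is non-trivial. We have
$x_Sa_S(M_j)=\operatorname{pr}_S(a(M_j))$, so $a_S(M_j)$ is $1$-small by $(*)$.
Repeat this with $a_S$ in place of $a$. After $j-i$ steps the combination is a
non-zero scalar, and we find that $M_j$ is $(2^{j-i}-1)$-small. Now apply $(*)$ to
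the pairs $(T,T_1)=(M_j,M_{j+1}),\dots,(M_{c-1},M_c)$. It follows that $M_c$ is
$(2^{c-i}-1)$-small, which is absurd. The claim is proved.

Set $M=M_0\oplus\cdots\oplus M_c$, and extend each $x_S$ by zero to an endomorphism
of $M$. The products (\ref{paths}) form a basis of a nilpotent algebra $\mathcal J$
of endomorphisms of $M$. So there is a homomorphism $\phi$ of unital algebras from
$\Fp\id\oplus\mathcal J$ to the matrices indexed by $\{0,\dots,c\}$, which sends each
product (\ref{paths}) to the matrix unit $E_{ij}$.

Using a composition series of the regular module, embed $\Fp[F]$ in this matrix
algebra so that $F$ consists of upper unitriangular matrices. Define
$$
P=\{g\in\id+\mathcal J\mid\phi(g)\in F\}.
$$
This is a finite $p$-group which acts faithfully on $M$ and is mapped onto $F$. The
map $\Fp[P]\to\Fp[F]$ factors through the algebra $\Fp\id\oplus\mathcal J$ of
endomorphisms of $M$, whence~(i).

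Let $m=(m_0,\dots,m_c)\in M$. Set $S_c=\Fp m_c$ and
$S_{i-1}=\Fp m_{i-1}+\sum_Sx_S(S_i)$. Each $S_i$ is $1$-small. The subspace
$S_0\oplus\cdots\oplus S_c$ is $\mathcal J$-invariant and contains $m$, so it
contains $Pm$. It is annihilated by $x_{S_1},\dots,x_{S_c}$, hence by the non-unital
algebra $\mathcal J_m$ which they generate. As $\phi(x_{S_i})=E_{i-1,i}$, the algebra
$\phi(\mathcal J_m)$ consists of all strictly upper triangular matrices. Each element
of $F$ therefore has a preimage in $\id+\mathcal J_m$, and this preimage lies
in~$P(m)$.
\hfill$\square$

\begin{Lemma}
\label{lift}
With the notation of Proposition \ref{module}, let $\widehat M$ be the dual group of
$M$, and let $\tau'$ be an irreducible representation of $F'=\widehat M\rtimes P$.

(i) The representation $\tau'$ is not faithful.

(ii) If $\tau$ is an irreducible representation of $F$ such that $\tau'\vert_P$
contains $\tau\circ\phi$, then $\phi(P\cap\ker\tau')\supset\ker\tau$.
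\end{Lemma}

\emph{Proof.}
By Clifford's theorem, the characters of $\widehat M$ occurring in $\tau'$ form one
orbit $Pm\subset M$. This orbit does not span $M$, because $P(m)\ne\{e\}$ and $P$
acts faithfully. Its annihilator in $\widehat M$ lies in $\ker\tau'$, which gives
(i).

An element $g\in P(m)$ preserves each eigenspace of $\widehat M$, so $\tau'(g)$
commutes with $\tau'(\widehat M)$. Let $\mathcal K\ne0$ be a subspace on which $P$
acts by $\tau\circ\phi$. By irreducibility, $\tau'(\widehat M)\mathcal K$ spans the
whole space. If $g\in P(m)$ and $\phi(g)\in\ker\tau$, then $g$ acts trivially on
$\mathcal K$, hence everywhere. As $\phi(P(m))=F$, this gives (ii).
\hfill$\square$

\medskip

\noindent\textbf{Proof of Theorem \ref{counter}.}
Start with $F_0=\mathbf Z/p\mathbf Z$. Given $F_n$, let $\phi_n:P_n\to F_n$ and the
module $M^{(n)}$ be provided by Proposition \ref{module}. Let $X_n$ be the dual group
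of $M^{(n)}$, and set $F_{n+1}=X_n\rtimes P_n$. Define a pro-$p$ group
$$
U_n=\Big\{(g_l)_{l\ge n}\in\prod_{l\ge n}F_l \;\Big\vert\;
g_{l+1}\in P_l\text{ and }\phi_l(g_{l+1})=g_l\text{ for all }l\ge n\Big\}.
$$
The first coordinate $q_n:U_n\to F_n$ is onto; let $V_n$ be its kernel. Forgetting
this coordinate identifies $U_n$ with the open subgroup $q_{n+1}^{-1}(P_n)$ of
$U_{n+1}$, and $q_n=\phi_nq_{n+1}$ on $U_n$. Set
$$
G=\bigcup_{n\ge0}U_n ,
$$
with the topology for which each $U_n$ is a compact open subgroup. This group is
second countable and locally $p$-elliptic. The groups $V_n$ form a decreasing basis
of neighbourhoods of $e$.

\medskip

(i) Let $N$ be a compact normal subgroup. For all large $n$ we have $N\subset U_n$.
Then $q_{n+1}(N)$ is a normal subgroup of $F_{n+1}$ contained in $P_n$. It commutes
with $X_n$, on which $P_n$ acts faithfully, so it is trivial. Thus $N\subset V_{n+1}$
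for all large $n$, and $N=\{e\}$.

\medskip

(ii) Let $N$ be a normal subgroup containing an element $g\ne e$, and suppose that
$g'\ne e$ centralises $N$. Choose $n$ with $g,g'\in U_n\smallsetminus V_n$. The
elements $h=q_{n+1}(g)$ and $h'=q_{n+1}(g')$ lie in $P_n$. The normal subgroup
$q_{n+1}(N\cap U_{n+1})$ of $F_{n+1}$ contains $[h,X_n]$ and is centralised by $h'$.
In additive notation, $(h'-1)(h-1)$ annihilates $X_n$. By duality,
$(h^{-1}-1)(h'^{-1}-1)$ annihilates $M^{(n)}$. Proposition \ref{module}(i) gives
$$
(f-1)(f'-1)=0\quad\text{in }\Fp[F_n],
$$
where $f=q_n(g)^{-1}\ne e$ and $f'=q_n(g')^{-1}\ne e$. But the coefficient of $e$ in
this product is $1$ or $2$, and $p$ is odd. This is a contradiction.

\medskip

(iii) Let $\pi$ be an irreducible representation of $G$. Apply Lemma \ref{chain},
with the trivial central subgroup, to obtain representations $\tau_n$ of the groups
$U_n$. Choose $r\ge1$ such that $\tau_0$ is trivial on $V_r$. For $n\ge r$, the
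normal subgroup $V_n$ of $U_n$ has non-zero fixed vectors in $\tau_n$, so $\tau_n$
can be viewed as an irreducible representation of $F_n$. Moreover
$\tau_{n+1}\vert_{P_n}$ contains $\tau_n\circ\phi_n$.

By Lemma \ref{lift}(i), there is an element $g_r\ne e$ of $F_r$ in $\ker\tau_r$. By
Lemma \ref{lift}(ii), we can choose successively $g_{n+1}\in P_n\cap\ker\tau_{n+1}$
with $\phi_n(g_{n+1})=g_n$, for all $n\ge r$. The sequence $(g_n)_{n\ge r}$ is a
non-trivial element of $U_r$, and it lies in $\ker\pi$ by Lemma \ref{chain}.

Finally, (ii) implies that two non-trivial normal subgroups of $G$ always intersect
non-trivially. Hence so do the kernels of finitely many irreducible representations.
\hfill$\square$

\section{\textbf{Final remarks}}

Isaacs proved that a faithful character of a finite group which is induced from an
irreducible character of a subgroup has an irreducible constituent with soluble
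kernel \cite{Isaa--00}. Lemma \ref{lift} shows that the derived length of this kernel
cannot be bounded, even for permutation characters of $p$-groups. Indeed,
$\Ind_P^{F'}1$ is faithful, while the kernel of each of its irreducible constituents
has a subgroup which maps onto the prescribed $p$-group $F$.

Proposition \ref{module} depends on the finiteness of the field, which allows one
operator $x_S$ for each small subspace $S$. Over an infinite field one can use
vectors in general position, as in the theorem of Duflo and Vergne that a generic
linear form on a Lie algebra has abelian stabiliser \cite{DuVe--69}. This suggests
why nothing like Theorem \ref{counter} appears for the real algebraic groups of
\cite{Sema--23}.

\end{document}
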